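\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.7cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tv}[1]{\| #1 \|_{\mathrm{TV}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of exponential relaxation for elapsed-time neuron
  population models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short, self-contained proof of a theorem of \citet{CY}:
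  when connectivity is weak, the elapsed-time neuron model and its
  variant with fatigue have a single stationary probability measure,
  which attracts all probability solutions exponentially fast in total
  variation. We bound the distance between two nonlinear solutions by
  a scalar function that satisfies a delay inequality of the form
  $z'(t) \leq -\omega z(t-s_*)$. This one inequality replaces the
  linear spectral gap, the separate construction of steady states and
  the perturbation argument. It covers both models at once, under
  fewer assumptions and with better constants.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A large network of spiking neurons can be described by the
distribution $n(t,s)$, at time $t$, of the time $s$ that each neuron
has spent without firing. A neuron fires at a rate $p$ which depends
on $s$ and on the activity $N(t)$ of the whole network, and its clock
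then goes back to zero. This leads to the model of \citet{PPS10},
\begin{equation}
  \label{eq:age}
  \left\{
    \begin{aligned}
      &\partial_t n + \partial_s n + p(N(t),s)\, n = 0,
      \qquad t,s>0,
      \\
      &n(t,0) = N(t) = \int_0^\infty p(N(t),s)\, n(t,s) \dd s,
      \qquad n(0,\cdot) = n_0.
    \end{aligned}
  \right.
\end{equation}
To account for fatigue, \citet{PPS14} let a neuron that fires in state
$u$ restart from a random state with law $\kappa(\cdot,u)$:
\begin{equation}
  \label{eq:fatigue}
  \left\{
    \begin{aligned}
      &\partial_t n + \partial_s n + p(N(t),s)\, n
      = \int_0^\infty \kappa(s,u)\, p(N(t),u)\, n(t,u) \dd u,
      \qquad t,s>0,
      \\
      &n(t,0) = 0, \qquad
      N(t) = \int_0^\infty p(N(t),s)\, n(t,s) \dd s,
      \qquad n(0,\cdot) = n_0.
    \end{aligned}
  \right.
\end{equation}
For measure solutions, \eqref{eq:age} is the case
$\kappa(\cdot,u) = \delta_0$ of \eqref{eq:fatigue}, and we treat it as
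such. A survey of these and related equations is given by \citet{CR}.

When $p$ depends weakly on $N$, the network relaxes to a steady state.
Results of this kind were obtained by entropy methods in
\citet{PPS10,PPS13,PPS14}, and by spectral analysis in \citet{MW} and
\citet{MQW}. The version that concerns us, for measure data and with
explicit constants, is Theorem 1.1 of \citet{CY}. Its proof has four
stages for each model. One constructs the linear semigroup in which
$N$ is frozen. One bounds its solutions from below, so that Doeblin's
theorem yields a spectral gap, as in \citet{Gabriel}. One finds the
nonlinear steady state by a separate fixed-point argument. Finally,
one treats the nonlinear equation as a perturbation of the linear one.
\citet{TPS} follow the same plan for a model with two elapsed times.

Here we compare two nonlinear solutions directly. We first add
fictitious firings, which leave the state unchanged, so that all
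neurons fire at the same constant rate. We then cut Duhamel's formula
for the difference of the two solutions at time $t-s_*$, where $s_*$
is the refractory time in \eqref{eq:p} below. The older part has mass
zero, and transport has carried it into the region $s \geq s_*$, where
firing cancels a fixed fraction of it. This gives a closed scalar
delay inequality, which implies both the existence of a steady state
and the convergence to it.

\medskip

We assume that $p \colon [0,\infty)^2 \to [0,\infty)$ is Lipschitz,
and that for some $L \geq 0$ and $s_*, p_{\min}, p_{\max} > 0$,
\begin{equation}
  \label{eq:p}
  |p(N,s) - p(N',s)| \leq L |N-N'|,
  \qquad
  p_{\min} \one_{[s_*,\infty)}(s) \leq p(N,s) \leq p_{\max}
\end{equation}
for all $N,N',s \geq 0$. In \eqref{eq:fatigue}, each $\kappa(\cdot,u)$
is a probability measure on $[0,\infty)$ depending measurably on $u$,
and for some $\epsilon > 0$ and $0 < \delta < s_*$,
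\begin{equation}
  \label{eq:kappa}
  \kappa(\cdot,u) \geq \epsilon \one_{[0,\delta]}
  \qquad \text{whenever } u \geq s_*.
\end{equation}
For $L<1$ we set
\begin{equation}
  \label{eq:constants}
  \gamma :=
  \begin{cases}
    p_{\min} & \text{for \eqref{eq:age}},\\
    \epsilon \delta\, p_{\min} & \text{for \eqref{eq:fatigue}},
  \end{cases}
  \qquad
  \eta := \frac{p_{\max} L}{1-L},
  \qquad
  \omega := \gamma\, e^{-(p_{\max}+\eta) s_*}.
\end{equation}

\begin{thm}
  \label{thm:main}
  Consider equation \eqref{eq:age} under assumption \eqref{eq:p}, or
  equation \eqref{eq:fatigue} under \eqref{eq:p} and \eqref{eq:kappa}.
  Suppose that $L<1$ is small enough that $\eta < \omega$. Then
  exactly one probability measure $n_*$ is a stationary solution. For
  every probability measure $n_0$ there is a unique (mild or weak)
  measure solution $n$, and
  \begin{equation}
    \label{eq:main}
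    \tv{n(t) - n_*} \leq C e^{-\lambda t} \tv{n_0 - n_*}
    \qquad \text{for all } t \geq 0,
  \end{equation}
  with $C = e^{\omega s_*}$ and $\lambda = \omega - \eta > 0$.
\end{thm}

\begin{rem}
  This contains Theorem 1.1 of \citet{CY}. In Section
  \ref{sec:constants} we check that their explicit smallness
  conditions imply $\eta<\omega$, and that \eqref{eq:main} also holds
  with their values of $C$ and $\lambda$. Two of their hypotheses are
  not needed: that $p$ increases with $s$, and that $\kappa(\cdot,u)$
  is supported in $[0,u]$.
\end{rem}

Among later proofs, the closest to ours is that of \citet{Monmarche},
who compares two solutions of a general mean-field jump equation by a
coupling. His theorem takes a Doeblin condition for the underlying
linear semigroup as a hypothesis. \citet{CCT} simplify the
perturbation step for models with transmission delay by a comparison
principle for Volterra inequalities, taking the linear spectral gap
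and the steady state as known. Both therefore rely on the linear
theory that we avoid. \citet{PSR} also compare two solutions of
\eqref{eq:age}, and prove non-expansion in $L^1$ for inhibitory
networks, where the assumption concerns the sign of the interaction
rather than its size.

Several of our ingredients are borrowed. Adding fictitious jumps is
the uniformisation of \citet{Jensen}, which \citet{Monmarche} also
uses to construct his processes. Subtracting a common lower bound from
a kernel acting on measures of mass zero is Doeblin's idea. We apply
it to a single firing instead of the semigroup, as is classical for
renewal equations with no refractory period
\citep[Chapter~3]{Perthame}. The bounds on the activity and on the
nonlinear term in Section \ref{sec:jump} are those of \citet{CY},
improved by a factor of two. Delay equations for $N$ are known when
$p$ is a step function of $s$ \citep{CPST}. What we believe to be new
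is the splitting in Proposition \ref{prp:contraction} and the delay
inequality that it produces. No result from these works is used
without proof.

\medskip

Section \ref{sec:jump} estimates the effect of one firing. Section
\ref{sec:models} deals with well-posedness, contraction and asymptotic
behaviour, in that order, and ends with the comparison of constants.

\section{Jump estimates in total variation}
\label{sec:jump}

From now on $L<1$, and we write $b := p_{\max}$. Let $\M$ be the space
of finite signed Borel measures on $[0,\infty)$, with the norm
$\tv{\mu} := |\mu|([0,\infty))$, and let $\PP \subset \M$ be the set
of probability measures. The \emph{mass} of $\mu$ is
$\mu([0,\infty))$. The operator
\[
  K\mu := \int \kappa(\cdot,u)\, \mu(\mathrm{d}u)
\]
preserves mass and positivity, and does not increase the norm. Let
$\nu := \delta_0$ for \eqref{eq:age} and
$\nu := \epsilon \one_{[0,\delta]} \dd s$ for \eqref{eq:fatigue}. In
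both cases $\kappa(\cdot,u) \geq \nu$ for $u \geq s_*$, and
$p_{\min}\nu$ has mass $\gamma \leq b$. After this point the proof
does not distinguish between the two models.

\begin{lem}
  \label{lem:N}
  For each $\mu \in \PP$ the equation
  $N = \int p(N,s)\, \mu(\mathrm{d}s)$ has a unique solution
  $N_\mu \geq 0$. If $\mu_1,\mu_2 \in \PP$ and $m := \mu_1-\mu_2$,
  then
  \begin{equation}
    \label{eq:N}
    (1-L)\, |N_{\mu_1} - N_{\mu_2}|
    \leq \Big| \int p(N_{\mu_1},s)\, m(\mathrm{d}s) \Big|
    \leq \frac{b}{2} \tv{m}.
  \end{equation}
\end{lem}

\begin{proof}
  The map $N \mapsto \int p(N,s)\,\mu(\mathrm{d}s)$ is a contraction
  of $[0,\infty)$. With $p_i := p(N_{\mu_i},\cdot)$ we have
  $N_{\mu_1} - N_{\mu_2} = \int p_1 \dd m + \int (p_1-p_2) \dd\mu_2$,
  which gives the first inequality. The second holds because $m$ has
  mass zero and $|p_1 - b/2| \leq b/2$.
\end{proof}

For $\mu \in \PP$, the outcome of all firings, fictitious and real, is
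\[
  G(\mu) := \big(b - p(N_\mu,\cdot)\big)\mu
  + K\big(p(N_\mu,\cdot)\,\mu\big).
\]
This is a nonnegative measure of mass $b$.

\begin{lem}
  \label{lem:G}
  Let $\mu_1,\mu_2 \in \PP$ and $m := \mu_1-\mu_2$. If $v \in \M$ has
  mass zero and is concentrated on $[s_*,\infty)$, then
  \[
    \tv{G(\mu_1) - G(\mu_2)}
    \leq b \tv{m-v} + (b-\gamma) \tv{v} + \eta \tv{m}.
  \]
  In particular, taking $v=0$, the map $G$ is $(b+\eta)$-Lipschitz.
\end{lem}

\begin{proof}
  With $p_i$ as above, let
  $q_u := (b-p_1(u))\,\delta_u + p_1(u)\,\kappa(\cdot,u)$, a
  nonnegative measure of mass $b$. For $u \geq s_*$ the measure
  $q_u - p_{\min}\nu$ is still nonnegative, and has mass $b-\gamma$.
  Since $v$ has mass zero,
  \begin{multline*}
    G(\mu_1) - G(\mu_2)
    = \int q_u\, (m-v)(\mathrm{d}u)
    + \int (q_u - p_{\min}\nu)\, v(\mathrm{d}u)
    \\
    + (K-I)\big((p_1-p_2)\mu_2\big).
  \end{multline*}
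  The first two terms have norms at most $b\tv{m-v}$ and
  $(b-\gamma)\tv{v}$. The third has norm at most
  $2L|N_{\mu_1}-N_{\mu_2}|$, which is at most $\eta\tv{m}$ by
  \eqref{eq:N}.
\end{proof}

\section{The neuron population models}
\label{sec:models}

\subsection{Well-posedness}

We extend measures by zero to $\R$, and write $T_t$ for translation to
the right by $t \geq 0$. It preserves mass, positivity and norm. A
path of nonnegative measures is called \emph{continuous} if its
integral against each bounded continuous function is continuous; this
is the same as continuity in the bounded Lipschitz norm. Time
integrals of measures are taken setwise. For each path $f$ below,
$t \mapsto f(t)(B)$ is measurable for all Borel sets $B$. Then
$\tv{f(t)}$ is measurable, being a supremum over countably many test
functions, and $\tv{\int f \dd t} \leq \int \tv{f} \dd t$.

\begin{dfn}
  Let $n$ be a continuous path of nonnegative measures in $\M$ with
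  $n(0)=n_0$, and let $N \geq 0$ be a continuous function with
  $N(t) = \int p(N(t),s)\, n(t,\mathrm{d}s)$. Put
  $A(t) := (K-I)\big(p(N(t),\cdot)\,n(t)\big)$. We call $n$ a
  \emph{mild solution} if
  \begin{equation}
    \label{eq:mild}
    n(t) = T_t n_0 + \int_0^t T_{t-\tau} A(\tau) \dd\tau
    \qquad \text{for all } t \geq 0,
  \end{equation}
  and a \emph{weak solution} if, for every
  $\varphi \in \mathcal{C}_{\mathrm{c}}^\infty(\R)$, the function
  $t \mapsto \int \varphi \dd n(t)$ is locally absolutely continuous
  with derivative $\int \varphi' \dd n(t) + \int \varphi \dd A(t)$. A
  solution is \emph{stationary} if it does not depend on $t$.
\end{dfn}

These are the notions used by \citet{CY}. Test functions need not
vanish at $s=0$, which is how the boundary condition enters. A
stationary solution is thus a solution of
$\partial_s n_* = (K-I)(p(N_*,\cdot)\,n_*)$ in distributions on $\R$,
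where $N_*$ is its activity. For \eqref{eq:age} this means that $n_*$
is the classical steady state
$N_* \exp(-\int_0^s p(N_*,u) \dd u)$.

\begin{prp}
  \label{prp:wellposed}
  Let $n_0 \in \PP$. Mild and weak solutions coincide, and they are
  exactly the continuous paths in $\PP$ that satisfy
  \begin{equation}
    \label{eq:duhamel}
    n(t) = e^{-bt}\, T_t n_0
    + \int_0^t e^{-b(t-\tau)}\, T_{t-\tau}\, G(n(\tau)) \dd\tau
    \qquad \text{for all } t \geq 0.
  \end{equation}
  There is one and only one such path.
\end{prp}

\begin{proof}
  For a test function $\varphi$, let
  $F(t,x) := \int \varphi(s+x)\, n(t,\mathrm{d}s)$, and define
  $a(t,x)$ in the same way from $A$. Both are smooth in $x$, with
  locally bounded $x$-derivatives. The weak formulation says that
  $\partial_t F - \partial_x F = a$ for every $\varphi$. Fix a
  constant $c$ and add $cF$ to both sides. By integration along
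  characteristics, this scalar equation is equivalent to
  \[
    F(t,x) = e^{-ct} F(0,x+t)
    + \int_0^t e^{-c(t-\tau)} (a+cF)(\tau,x+t-\tau) \dd\tau .
  \]
  For $c=0$ this is \eqref{eq:mild}. As $A$ has mass zero, solutions
  stay in $\PP$, so that $N(t) = N_{n(t)}$ and $A + bn = G(n)$. The
  choice $c=b$ then gives \eqref{eq:duhamel}. Conversely, if $n$ is a
  continuous path in $\PP$, then $N(t) := N_{n(t)}$ is continuous by
  the first inequality in \eqref{eq:N}, and the same equivalence shows
  that \eqref{eq:duhamel} makes $n$ a solution.

  The continuous paths in $\PP$ form a complete space for the distance
  $\sup_{t \geq 0} e^{-kt} \tv{n_1(t)-n_2(t)}$, where we fix $k>\eta$.
  The right-hand side of \eqref{eq:duhamel} maps this space to itself:
  it is nonnegative, has mass $e^{-bt} + (1-e^{-bt}) = 1$, and is
  continuous by dominated convergence. By Lemma \ref{lem:G} this map
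  has Lipschitz constant at most $(b+\eta)/(b+k) < 1$, so it has a
  unique fixed point.
\end{proof}

\subsection{Contraction}

The next estimate is the heart of the proof. It holds for every $L<1$.

\begin{prp}
  \label{prp:contraction}
  Any two solutions $n_1,n_2$ with initial data in $\PP$ satisfy
  \begin{equation}
    \label{eq:contraction}
    \tv{n_1(t)-n_2(t)}
    \leq e^{\eta t - \omega (t-s_*)_+}\, \tv{n_1(0)-n_2(0)}
    \qquad \text{for all } t \geq 0.
  \end{equation}
\end{prp}

\begin{proof}
  Let $m := n_1-n_2$ and $g := G(n_1)-G(n_2)$. Define
  \[
    Y(t) := \tv{m(0)} + \int_0^t e^{b\tau} \tv{g(\tau)} \dd\tau
    \quad \text{for } t \geq 0,
    \qquad Y(t) := 0 \quad \text{for } t<0.
  \]
  By \eqref{eq:duhamel} we have $e^{bt}\tv{m(t)} \leq Y(t)$. For
  $t \geq s_*$, the same formula gives the splitting
  \[
    m(t) = v(t) + \int_{t-s_*}^t e^{-b(t-\tau)}\, T_{t-\tau}\, g(\tau) \dd\tau,
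    \qquad
    v(t) := e^{-bs_*}\, T_{s_*} m(t-s_*).
  \]
  For $t<s_*$ put $v(t) := 0$. In either case $v(t)$ has mass zero, is
  concentrated on $[s_*,\infty)$, and satisfies
  \[
    e^{bt}\tv{v(t)} \leq Y(t-s_*),
    \qquad
    e^{bt}\tv{m(t)-v(t)} \leq Y(t) - Y(t-s_*).
  \]
  Lemma \ref{lem:G} therefore gives, for almost every $t>0$,
  \begin{align*}
    Y'(t) = e^{bt}\tv{g(t)}
    &\leq b\big(Y(t)-Y(t-s_*)\big) + (b-\gamma)\,Y(t-s_*) + \eta\, Y(t)
    \\
    &= (b+\eta)\,Y(t) - \gamma\, Y(t-s_*).
  \end{align*}
  In terms of $z(t) := e^{-(b+\eta)t}\, Y(t) \geq 0$, this reads
  \[
    z'(t) \leq -\omega\, z(t-s_*).
  \]
  Hence $z$ is nonincreasing on $[0,\infty)$. For $t \geq s_*$ we then
  have $z(t-s_*) \geq z(t)$, so $z' \leq -\omega z$ there. It follows
  that $z(t) \leq e^{-\omega(t-s_*)_+} z(0)$. Since $z(0) = \tv{m(0)}$
  and $\tv{m(t)} \leq e^{\eta t} z(t)$, this proves
  \eqref{eq:contraction}.
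\end{proof}

\subsection{Stationary solutions and asymptotic behaviour}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $S_t\mu$ be the solution at time $t$ with initial datum
  $\mu \in \PP$, given by Proposition \ref{prp:wellposed}. The
  equation is autonomous, so uniqueness gives $S_{t+h} = S_t S_h$. By
  Proposition \ref{prp:contraction}, the map $S_t$ is
  $Ce^{-\lambda t}$-Lipschitz on $\PP$. Thus, for a fixed
  $\mu \in \PP$,
  \[
    \tv{S_{t+h}\mu - S_t\mu}
    \leq Ce^{-\lambda t} \tv{S_h\mu - \mu}
    \leq 2Ce^{-\lambda t}
    \qquad \text{for all } t,h \geq 0.
  \]
  So $S_t\mu$ converges in total variation to some $n_* \in \PP$. This
  limit is stationary, because
  $S_h n_* = \lim_{t\to\infty} S_h S_t \mu = n_*$. The Lipschitz bound
  applied to $n_0$ and $n_*$ is \eqref{eq:main}. If $n_0$ is itself
  stationary, letting $t \to \infty$ in \eqref{eq:main} shows that
  $n_0 = n_*$.
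\end{proof}

\subsection{Comparison of constants}
\label{sec:constants}

It remains to recover the explicit values in the remark that follows
Theorem 1.1 of \citet{CY} (we refer to the arXiv version). Let
\[
  \alpha :=
  \begin{cases}
    \gamma s_*\, e^{-2bs_*} & \text{for \eqref{eq:age}},\\
    \gamma (s_*-\delta)\, e^{-2bs_*} & \text{for \eqref{eq:fatigue}},
  \end{cases}
  \qquad
  \lambda_0 := -\frac{\log(1-\alpha)}{2s_*}.
\]
In our notation, that remark asserts \eqref{eq:main} with
$C = 1/(1-\alpha) = e^{2\lambda_0 s_*}$ and
$\lambda = \lambda_0 - 2\eta$, under smallness conditions which
include
\begin{equation}
  \label{eq:small}
  L < \frac{\lambda_0}{\lambda_0+2b}
  \quad \text{for \eqref{eq:age}},
  \qquad
  L < \frac{p_{\min}\alpha}{p_{\min}\alpha + b\,e^{4bs_*}}
  \quad \text{for \eqref{eq:fatigue}}.
\end{equation}
Since $\alpha \leq bs_* e^{-2bs_*} < 1/2$, we have
$\alpha \leq -\log(1-\alpha) \leq 2\alpha$, and so
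\[
  \frac{\alpha}{2s_*} \leq \lambda_0 \leq \gamma e^{-2bs_*} \leq b.
\]
Each condition in \eqref{eq:small} implies $L<1$ and
$2\eta < \lambda_0$. The first is a rearrangement of this. The second,
together with $4bs_* e^{-4bs_*} \leq 1$, gives
\[
  2\eta < 2p_{\min}\alpha\, e^{-4bs_*}
  \leq \frac{\alpha}{2s_*} \leq \lambda_0 .
\]
In particular $\eta \leq b$, whence
$\eta < \lambda_0 \leq \gamma e^{-2bs_*} \leq \omega$ and Theorem
\ref{thm:main} applies. Its constants satisfy
$\omega - \eta \geq \lambda_0 - 2\eta$, and the exponent in
\eqref{eq:contraction} satisfies
\[
  \eta t - \omega(t-s_*)_+
  \leq 2\lambda_0 s_* - (\lambda_0-2\eta)\,t
  \qquad \text{for all } t \geq 0.
\]
Taking $n_2 = n_*$ in Proposition \ref{prp:contraction} gives
\eqref{eq:main} with the constants of \citet{CY}.

\begin{thebibliography}{99}

\bibitem[C\'aceres et~al.(2025)]{CCT}
M.~J. C\'aceres, J.~A. Ca\~nizo and N.~Torres.
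\newblock Comparison principles and asymptotic behavior of delayed
age-structured neuron models.
\newblock arXiv:2502.13553, 2025.

\bibitem[C\'aceres et~al.(2021)]{CPST}
M.~J. C\'aceres, B.~Perthame, D.~Salort and N.~Torres.
\newblock An elapsed time model for strongly coupled inhibitory and
excitatory neural networks.
\newblock arXiv:2103.10737, 2021.

\bibitem[Ca\~nizo and Yolda\c{s}(2019)]{CY}
J.~A. Ca\~nizo and H.~Yolda\c{s}.
\newblock Asymptotic behaviour of neuron population models structured
by elapsed-time.
\newblock \emph{Nonlinearity}, 32:464--495, 2019. arXiv:1803.07062.

\bibitem[Carrillo and Roux(2025)]{CR}
J.~A. Carrillo and P.~Roux.
\newblock Nonlinear partial differential equations in neuroscience:
from modelling to mathematical theory.
\newblock \emph{Math. Models Methods Appl. Sci.}, 35, 2025.
arXiv:2501.06015.

\bibitem[Gabriel(2018)]{Gabriel}
P.~Gabriel.
\newblock Measure solutions to the conservative renewal equation.
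\newblock \emph{ESAIM Proc. Surveys}, 62:68--78, 2018.
arXiv:1704.00582.

\bibitem[Jensen(1953)]{Jensen}
A.~Jensen.
\newblock Markoff chains as an aid in the study of Markoff processes.
\newblock \emph{Skand. Aktuarietidskr.}, 36:87--91, 1953.

\bibitem[Mischler et~al.(2018)]{MQW}
S.~Mischler, C.~Qui\~ninao and Q.~Weng.
\newblock Weak and strong connectivity regimes for a general time
elapsed neuron network model.
\newblock \emph{J. Stat. Phys.}, 173:77--98, 2018. arXiv:1802.02893.

\bibitem[Mischler and Weng(2018)]{MW}
S.~Mischler and Q.~Weng.
\newblock Relaxation in time elapsed neuron network models in the weak
connectivity regime.
\newblock \emph{Acta Appl. Math.}, 157:45--74, 2018. arXiv:1505.06097.

\bibitem[Monmarch\'e(2023)]{Monmarche}
P.~Monmarch\'e.
\newblock Elementary coupling approach for non-linear perturbation of
Markov processes with mean-field jump mechanisms and related problems.
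\newblock \emph{ESAIM Probab. Stat.}, 27, 2023. arXiv:1809.10953.

\bibitem[Pakdaman et~al.(2010)]{PPS10}
K.~Pakdaman, B.~Perthame and D.~Salort.
\newblock Dynamics of a structured neuron population.
\newblock \emph{Nonlinearity}, 23:55--75, 2010.

\bibitem[Pakdaman et~al.(2013)]{PPS13}
K.~Pakdaman, B.~Perthame and D.~Salort.
\newblock Relaxation and self-sustained oscillations in the time
elapsed neuron network model.
\newblock \emph{SIAM J. Appl. Math.}, 73:1260--1279, 2013.

\bibitem[Pakdaman et~al.(2014)]{PPS14}
K.~Pakdaman, B.~Perthame and D.~Salort.
\newblock Adaptation and fatigue model for neuron networks and large
time asymptotics in a nonlinear fragmentation equation.
\newblock \emph{J. Math. Neurosci.}, 4:14, 2014.

\bibitem[Perthame(2007)]{Perthame}
B.~Perthame.
\newblock \emph{Transport Equations in Biology}.
\newblock Birkh\"auser, Basel, 2007.

\bibitem[Perthame et~al.(2025)]{PSR}
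B.~Perthame, D.~Salort and C.~Rieutord.
\newblock Strongly nonlinear age structured equation, time-elapsed
model and large delays.
\newblock arXiv:2503.09157, 2025.

\bibitem[Torres et~al.(2022)]{TPS}
N.~Torres, B.~Perthame and D.~Salort.
\newblock A multiple time renewal equation for neural assemblies with
elapsed time model.
\newblock \emph{Nonlinearity}, 35, 2022. arXiv:2108.10577.

\end{thebibliography}

\end{document}
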